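# A universal prefactor for Kibble–Zurek scaling in isolated superfluids

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Kibble–Zurek mechanism predicts how the number of vortices formed in a superfluid transition varies with the quench rate, but it leaves the prefactor to microscopic length and time scales. Here we show, within model F, that these scales cancel when the quench controls the entropy of the fluid, as an isentropic interaction ramp does. Such a quench is characterized by an inverse volume $Q$ that is not renormalized. In $d$ dimensions, the vortex density equals $(Q\sqrt y)^{2/d}$ times a universal function of scaled time, where $y$ is the logarithmic slope of the specific heat. The function is the same for every quench direction and every fluid in the universality class. The exponent is exactly $2/d$ whenever the specific heat diverges, and we calculate the prefactor to leading order in $4-d$. The derivation holds to all orders of renormalized perturbation theory under the usual scaling hypothesis.

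---

How many defects does a system acquire when it is driven into an ordered phase? In the Kibble–Zurek (KZ) picture (1, 2), critical slowing down limits the distance over which the new order can become uniform. In a superfluid, the mismatch of phases beyond that distance leaves quantized vortices. If the correlation length and relaxation time diverge with exponents $\nu$ and $\nu z$, a quench of duration $t_{\rm q}$ gives an areal vortex density

$$n_{\rm v}\sim\frac{1}{\xi_0^{2}}\left(\frac{\tau_0}{t_{\rm q}}\right)^{\alpha_{\rm KZ}},\qquad \alpha_{\rm KZ}=\frac{2\nu}{1+\nu z},\tag{1}$$

where $\xi_0$ and $\tau_0$ are microscopic scales.

The exponent has been tested with increasing precision. Model F of critical dynamics (3) predicts $\alpha_{\rm KZ}\approx0.67$, consistent with the coherence length of a quenched Bose gas (4). Lee et al. (5) counted vortices in a strongly interacting Fermi gas and found 0.69(2) for a temperature quench and 0.68(2) for an interaction quench. Recent simulations of a truncation of model F give $z=1.51(14)$ (6).

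The prefactor is in a different position. It is usually regarded as an order-of-magnitude estimate (7), and existing scaling theories retain system-dependent units of length and time (8, 9). Accordingly, the two data sets of (5) were superimposed using a fitted time scale for each.

Here we show that the prefactor is universal as well. Let $n$ be the particle density and $\sigma$ the entropy per particle in units of $k_{\rm B}$. Let $\sigma_{\rm c}$ be its critical value at the instantaneous pressure and interaction strength. Consider a uniform quench in which $\sigma-\sigma_{\rm c}$ passes linearly through zero at $t=0$, and define

$$Q=\frac{n}{g}\left|\frac{d(\sigma-\sigma_{\rm c})}{dt}\right|,\qquad g=\frac{q\,\sigma_{\rm c}k_{\rm B}T_{\rm c}}{\hbar}.\tag{2}$$

Here $q=2$ for fermion pairs and $q=1$ for bosons. The quantity $Q$ is an inverse volume.

Let $C(\xi)$ be the equilibrium constant-pressure specific heat per unit volume, in units of $k_{\rm B}$, at correlation length $\xi$ above $T_{\rm c}$. Set $y(\xi)=d\ln C/d\ln\xi$, and define a length $\hat\ell$ and a time $\hat t$ by

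$$Q\,\hat\ell^{\,d}\sqrt{y(\hat\ell)}=1,\qquad \hat t=\frac{1}{g}\sqrt{C(\hat\ell)\,\hat\ell^{\,d}}.\tag{3}$$

Our main result is that, for $Q\to0$ at fixed $t/\hat t$,

$$\boxed{\,n_{\rm v}(t)\simeq\Big[Q\sqrt{y(\hat\ell)}\Big]^{2/d}\,\mathcal N(t/\hat t)\,}\tag{4}$$

with a universal function $\mathcal N$. Vortices are counted as zeros of the order parameter smoothed over a fixed fraction of $\hat\ell$. The same units make their full counting statistics and spatial correlations universal. Equations 2–4 contain no transport coefficient and no adjustable scale.

The derivation is given in the Supplementary Materials. It is a renormalization-group (RG) derivation, not a mathematical existence proof for the scaling limit. Equation 4 assumes strong dynamic scaling, as does the value $z=3/2$ used in (4, 5). We also give the version that applies if the weak-scaling fixed point (10) is the stable one.

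The first step is exact. Model F couples the order parameter $\psi$ to a conserved entropy density $m$. Cooling changes the spatial mean $\bar m$, whereas an interaction ramp changes the coefficient $\lambda$ of $|\psi|^2$ in the free energy. A shift of $m$ and a uniform rotation of the phase of $\psi$ turn one protocol into the other. At equal values of the remaining couplings, the two therefore produce identical vortex statistics at every time and every quench rate.

The second step uses a special property of superfluids: the density that tunes the transition also generates the broken symmetry. A Ward identity then forces $m$ and the reversible coupling $g$ to renormalize by the same factor (10, 11). The ratio $Q$ is consequently the same on every scale, and it retains its naive dimension of inverse volume. This idea has a precedent in steady heat flow through helium, where the ratio of the entropy current to $g$ is not renormalized (12). To our knowledge, its consequence for quenches has not been drawn.

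Zurek's freeze-out argument gives a quick check of Eq. 3. At reduced temperature $\delta$, the relaxation time is $\tau\propto\sqrt{C\xi^d}/g$ (13). Two-scale-factor universality (14) makes $\delta^2\xi^dCy$ a universal number. An entropy ramp changes the temperature at the rate $|\dot\delta|=gQ/C$. Setting $\delta/|\dot\delta|=\tau$ gives $Q\xi^d\sqrt y=\text{const}$, and both $\xi_0$ and $\tau_0$ have dropped out.

Equation 4 also sharpens the exponent. With $\alpha$ the specific-heat exponent, the slope $\alpha_{\rm KZ}=d\ln\hat\ell^{-2}/d\ln Q$ obeys

$$\frac{2}{\alpha_{\rm KZ}}=d+\frac12\left(\frac{\alpha}{\nu}-y\right).\tag{5}$$

For $\alpha>0$, as is the case just below four dimensions, $y\to\alpha/\nu$ and

$$\alpha_{\rm KZ}=2/d\tag{6}$$

to all orders in $\epsilon=4-d$. Equation 1 would give $2/(d+\alpha/\nu)$ instead. The difference is a Fisher renormalization (15), known to affect isentropic passages through the QCD critical point (16). In model F, it combines with the dynamic exponent so that every anomalous dimension cancels.

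In three dimensions, $\alpha=-0.0151(3)$ and $\nu=0.6717(1)$ (17). Then $y\to0$, and the limiting exponent is 0.669, in agreement with Eq. 1. However, $y$ falls only about as fast as $1/\ln\hat\ell$. This correction raises the apparent exponent for an entropy ramp and lowers it for a ramp of the temperature itself. For the illustrative value $y=0.2$, the two exponents are 0.69 and 0.65. Slow transients of the dynamic couplings can add to these shifts.

The universal prefactor can be calculated near four dimensions. To leading order in $\epsilon$, the second-moment coherence length at the instant of crossing satisfies

$$Q\,\xi(0)^d\simeq\frac{0.028}{\epsilon}.\tag{7}$$

To leading order also in $\ln(1/\epsilon)$, the vortex density at the end of the linear growth stage is

$$n_{\rm v}\simeq0.27\left[\frac{\epsilon}{\ln(1/\epsilon)}\right]^{1/2}Q^{2/d}.\tag{8}$$

We have not determined $\mathcal N$ in three dimensions, and Eq. 8 cannot be extrapolated to $\epsilon=1$.

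Equation 4 can nevertheless be tested without knowing $\mathcal N$. Any two slow quenches observed at equal $t/\hat t$ must obey

$$\frac{n_{{\rm v},1}}{n_{{\rm v},2}}\simeq\left(\frac{Q_1}{Q_2}\right)^{2/3}\left(\frac{y_1}{y_2}\right)^{1/3}.\tag{9}$$

The quenches may cross different points of the BCS–BEC transition line, or one may be in a Fermi gas and the other in helium. The relative shift of their scaling curves is thus fixed by thermodynamics. For a Fermi gas,

$$Q_{\rm interaction}=\frac{\hbar n}{2k_{\rm B}T_{\rm c}}\left|\frac{d\ln\sigma_{\rm c}}{dt}\right|,\qquad Q_{\rm cooling}\approx0.14\,k_{\rm F}^3\,\frac{\hbar|\dot\sigma|}{E_{\rm F}},\tag{10}$$

where the second expression applies at unitarity.

We make no fit to the data of (5). For $E_{\rm F}/h=10$ kHz and $|\dot\sigma|=1\ {\rm s}^{-1}$ in $^6$Li, $Q^{-1/3}$ is about 20 μm, which is not small compared with the thickness of that vertically confined cloud. Counting vortices after a fixed hold time can also include coarsening (18). A box that is large in all three directions, with interaction ramps at several densities and entropies, would test Eq. 9 directly. Alternatively, a single simulation of a ramped model F in the scaling regime would fix $\mathcal N$ for all such superfluids.

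---

# Supplementary Materials

## Model F: Equivalence of temperature and interaction quenches

We normalize the fields so that the free energy, in units of $k_{\rm B}T_{\rm c}$, is

$$F=\int d^dx\left[\frac{\lambda}{2}|\psi|^2+\frac12|\nabla\psi|^2+u|\psi|^4+\frac12m^2+\gamma m|\psi|^2-hm\right],\tag{S1}$$

with $u>\gamma^2/2$. The equations of motion are

$$\begin{aligned}\partial_t\psi&=-2\Gamma\frac{\delta F}{\delta\psi^*}-ig\psi\frac{\delta F}{\delta m}+\eta_\psi,\\ \partial_tm&=\Lambda\nabla^2\frac{\delta F}{\delta m}-g\nabla\cdot{\rm Im}(\psi^*\nabla\psi)+s(t)+\eta_m.\end{aligned}\tag{S2}$$

Here $\Gamma=\Gamma'+i\Gamma''$. The independent Gaussian noises satisfy $\langle\eta_\psi\eta_\psi^*\rangle=4\Gamma'\delta$, $\langle\eta_\psi\eta_\psi\rangle=0$ and $\langle\eta_m\eta_m\rangle=-2\Lambda\nabla^2\delta$, where $\delta$ is the space-time delta function. The source $s(t)$ removes entropy uniformly, and $\lambda(t)$ describes an interaction ramp.

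We set $h=0$ unless stated otherwise. We may take $\gamma g>0$, because $\psi\to\psi^*$ reverses $g$ and conjugates $\Gamma$. The system is periodic and starts in equilibrium at fixed $\int m$. It may be placed on a lattice for the following argument.

**Exact equivalence.** *Up to a uniform time-dependent phase, the probability law of the history of $\psi$ depends on $\lambda(t)$ and $s(t)$ only through*

$$r(t)=\lambda(t)+2\gamma\bar m(t).\tag{S3}$$

*Proof.* Every term in the equation for $m$, except $s$, is a divergence. Hence $d\bar m/dt=s$ in every realization, and $\bar m(t)$ is deterministic. Substitute

$$m=\bar m(t)+m',\qquad \psi=\psi'\exp\left[-ig\int^t\bar m\,dt'\right].$$

In $\delta F/\delta\psi^*$, the shift replaces $\lambda$ by $r$. In $\delta F/\delta m$, it adds the constant $\bar m$. The Laplacian annihilates this constant, and the phase factor cancels the term $-ig\bar m\psi$. A deterministic phase changes neither the current nor the law of $\eta_\psi$.

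Thus $(\psi',m')$ obeys Eq. S2 with $s=0$ and $\lambda=r(t)$. Since $\int m'=0$, we also have $F(\psi,m;\lambda)=F(\psi',m';r)+V\bar m^2/2$, where $V$ is the volume. The initial distribution therefore depends only on $r$ as well. ∎

A uniform phase does not move any vortex, so all vortex statistics are determined by $r(t)$. We may therefore represent every quench as a ramp of $\bar m$ at fixed $\lambda$.

## Quench rate in physical units

The transition occurs at a value $r_{\rm c}$, or equivalently at $\bar m=m_{\rm c}(\lambda)=(r_{\rm c}-\lambda)/2\gamma$. For a linear crossing, define

$$Q=\frac{1}{|g|}\left|\frac{d(\bar m-m_{\rm c})}{dt}\right|.\tag{S4}$$

Both $Q$ and $C/g^2$ are unchanged when $m$ is rescaled, so they can be evaluated in physical units.

In the standard identification of model F with a fluid (3), first sound equalizes the pressure on the critical scale. Then $m=n\,\delta\sigma$ and $\delta F/\delta m=\delta T/T_{\rm c}$. The Josephson relation is $\hbar\,\partial_t\arg\psi=-q\mu$, and at fixed pressure $\delta\mu=-\sigma k_{\rm B}\delta T$. Comparison with Eq. S2 gives $|g|=q\sigma_{\rm c}k_{\rm B}T_{\rm c}/\hbar$, so Eq. S4 becomes Eq. 2. The other model parameters are smooth along the quench and can be frozen at the crossing as $Q\to0$.

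Setting $\dot\sigma=0$ gives the first expression in Eq. 10. At unitarity, $\sigma_{\rm c}$ is a pure number. The values $\sigma_{\rm c}=0.73(13)$ and $T_{\rm c}/T_{\rm F}=0.167(13)$ (19), with $n=k_{\rm F}^3/3\pi^2$, give the second.

## Renormalization of the ramp

Let $\tilde m$ be the response field conjugate to $m$. A subscript R denotes renormalization at the length $\ell$. With $K=1/8\pi^2$, the dimensionless couplings are

$$\hat u=K\left(u_{\rm R}-\tfrac12\gamma_{\rm R}^2\right)\ell^\epsilon,\quad \hat y=4K\gamma_{\rm R}^2\ell^\epsilon,\quad f=\frac{Kg_{\rm R}^2\ell^\epsilon}{\Gamma'_{\rm R}\Lambda_{\rm R}},\quad w=w'+iw''=\frac{\Gamma_{\rm R}}{\Lambda_{\rm R}}.\tag{S5}$$

We use three established all-order results (10, 11).

**(R1)** A shift of $\lambda$ and rescalings of fields and parameters make all vertex functions finite. A single static factor $Z(\ell)$ gives $m=Zm_{\rm R}$, $\tilde m=\tilde m_{\rm R}/Z$ and $h=h_{\rm R}/Z$.

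**(R2)** The reversible coupling obeys $g=Zg_{\rm R}$. This is the Ward identity: a uniform $h(t)$ only multiplies $\psi$ by $\exp(ig\int h\,dt)$, so $gh$ needs no renormalization.

**(R3)** At the static fixed point $\hat u=\hat u^*$ and at correlation length $\xi=\ell$,

$$C=Z^2(1+B_1\hat y),\qquad \frac{d\ln Z^2}{d\ln\ell}=B_0\hat y,\qquad \frac{d\ln\hat y}{d\ln\ell}=\frac\alpha\nu-B_0\hat y.\tag{S6}$$

The constants $B_0$ and $B_1$ do not depend on the fluid.

Choose $\lambda$ so that the transition is at $\bar m=0$. The ramp enters the response functional only through

$$\int dt\,d^dx\;\tilde m\,s=\int dt\,d^dx\;\tilde m_{\rm R}\,s_{\rm R},\qquad s_{\rm R}=s/Z.$$

This term is linear in a field. It therefore leaves the one-particle-irreducible vertices unchanged and requires no new counterterm. The analogous statement for relaxational dynamics underlies finite-time scaling (9).

Every interaction vertex containing $\tilde m$ carries a gradient on that field. No diagram therefore corrects the uniform background $\bar m_{\rm R}=s_{\rm R}t$. By (R2),

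$$\left|\frac{s_{\rm R}}{g_{\rm R}}\right|=\left|\frac sg\right|=Q\qquad\text{for every }\ell.\tag{S7}$$

The renormalized mass is then $r_{\rm R}(t)=2\gamma_{\rm R}\bar m_{\rm R}=-2\gamma_{\rm R}g_{\rm R}Qt$. Measure lengths in units of $\ell$, and set $\theta=t/\tau_\ell$ with $\tau_\ell=\ell^2/\Gamma'_{\rm R}$. Equation S5 gives

$$2|\gamma_{\rm R}|=\sqrt{\hat y/K}\;\ell^{-\epsilon/2},\qquad |g_{\rm R}|/\Gamma'_{\rm R}=\sqrt{f/(Kw')}\;\ell^{-\epsilon/2}.$$

Consequently $r_{\rm R}\ell^2=-\rho\theta$, where

$$\rho=\frac{Q\ell^d}{K}\sqrt{\frac{\hat yf}{w'}},\qquad \tau_\ell=\sqrt{\frac{f}{Kw'}}\;\frac{Z\ell^{d/2}}{|g|}.\tag{S8}$$

In these units, the renormalized theory contains only $\rho$ and the couplings of Eq. S5.

Now smooth $\psi$ over a length $b\ell$ with $b>0$ fixed. Its zeros are unaffected by the field renormalization. Their density on a plane therefore has the form

$$n_{\rm v}(t)=\ell^{-2}\,\Phi(\theta,b;\rho,\hat u,\hat y,f,w)\qquad\text{for every }\ell.\tag{S9}$$

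The same reasoning applies to any statistic of the zeros.

## Slow-quench limit

We make the usual KZ scaling hypothesis (8).

**(H)** The couplings approach a stable fixed point as $\ell\to\infty$. At fixed $\theta$, $b$ and $\rho$, the function $\Phi$ is continuous there and becomes independent of the starting time and of irrelevant couplings.

Strong scaling means that $f^*$ and $w'^*$ are finite and nonzero. The value $\hat y^*=0$ is allowed. At fixed $\rho$, it corresponds to model E with a linearly ramped mass.

Differentiating Eq. S6 gives

$$y=\hat y\,\frac{B_0+B_1\alpha/\nu}{1+B_1\hat y}.\tag{S10}$$

The numerator is proportional to the amplitude of the specific-heat singularity and is nonzero. For $\alpha>0$, $\hat y\to\alpha/(\nu B_0)$, and for $\alpha\le0$, $\hat y\to0$. In both cases, $\hat y/y$ and $Z^2/C$ approach finite nonzero constants that do not depend on the fluid.

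Choose $\ell=\hat\ell$ from Eq. 3, which diverges as $Q\to0$. Equation S8 becomes

$$\rho=\frac1K\sqrt{\frac{\hat y}{y}\,\frac{f}{w'}},\qquad \frac{\tau_{\hat\ell}}{\hat t}=\sqrt{\frac{f}{Kw'}\,\frac{Z^2}{C}}.\tag{S11}$$

Both quantities tend to universal constants. Every argument of $\Phi$ in Eq. S9 is then either a universal constant or a universal multiple of $t/\hat t$. Since $\hat\ell^{-2}=(Q\sqrt y)^{2/d}$, this establishes Eq. 4 under (H).

## Determining the exponent

Equations S6 and S10 imply

$$\frac{d\ln y}{d\ln\ell}=\frac\alpha\nu-y.\tag{S12}$$

Differentiating $\ln Q+d\ln\hat\ell+\frac12\ln y=0$ then gives Eq. 5. For $\alpha>0$, the stable solution of Eq. S12 is $y=\alpha/\nu$, which yields Eq. 6. For $|\alpha/\nu|\ll y$, the solution is $y\simeq y_0/[1+y_0\ln(\ell/\ell_0)]$.

In three dimensions, we must check that the dependence of $\Phi$ on $\hat y$ does not compete with this correction. The transformation $(\psi,m)\to(\psi^*,-m)$ reverses $\gamma$ and $\Gamma''$ while preserving $g$, $r$ and $n_{\rm v}$. Thus $\Phi$ is even in the pair $(\gamma,w'')$. Once the dynamic transients have decayed, $w''=O(\gamma)$ and the correction to $\Phi$ is $O(y)$. By Eq. S12, it changes the exponent only at order $y^2$ and $\alpha y$.

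For comparison, an imposed linear ramp of the temperature has the freeze-out condition $t_{\rm q}\,\xi^{-1/\nu}\propto\sqrt{C\xi^d}$. With $d\nu=2-\alpha$, this gives $2/\alpha_{\rm KZ}=d+\frac12(\alpha/\nu+y)$. The term in $y$ has the opposite sign to that in Eq. 5.

Equation S8 also contains the mean-field limit. While all couplings are small, $\hat y$ and $f$ grow as $\ell^\epsilon$ and $w$ is constant. Then $\rho\propto Q\ell^4$, and one recovers the exponent 1/2 expected deep in the BCS regime (5), with a nonuniversal prefactor.

## Weak dynamic scaling

At the weak-scaling fixed point (10, 11), $f^*$ is finite but $w'\propto\ell^{-\omega}$ vanishes. Equations S7–S9 are unchanged.

The equilibrium thermal conductivity $\kappa$, in units of $k_{\rm B}$, equals $Z^2\Lambda_{\rm R}$ times an amplitude that is finite at the fixed point. The measurable ratio

$$R(\ell)=\frac{\kappa}{|g|\sqrt{C\ell^\epsilon}}$$

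is therefore asymptotically a universal multiple of $(fw')^{-1/2}$. The preceding argument now applies with

$$Q\hat\ell^{\,d}R\sqrt y=1,\qquad \hat t=R\sqrt{C\hat\ell^{\,d}}/|g|.\tag{S13}$$

Under (H), $n_{\rm v}\hat\ell^2$ is again a universal function of $t/\hat t$, and $2/\alpha_{\rm KZ}$ increases by $\omega/2$. Under strong scaling, $R$ tends to a universal constant. Equation S13 thus covers both possibilities at the cost of one more equilibrium measurement.

## Fixed point near four dimensions

The one-loop flow is known (3). We recover it here to fix the normalization of Eqs. 7 and 8.

Write $L=\ln\ell$. The static bubble $4\gamma^2\int_p(r+p^2)^{-2}$ gives $d\ln Z^2/dL=\hat y$. The Green–Kubo integral of the current in Eq. S2 adds

$$g^2\int_p\frac{p^2}{4}\left(\frac{2}{p^2}\right)^2\frac{1}{2\Gamma'p^2}=\frac{Kg^2}{2\Gamma'}L$$

to the conductivity. Hence $d\ln\Lambda_{\rm R}/dL=f/2-\hat y$.

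Let $\beta=2\Gamma\gamma+ig$ and $D=-i\Omega+\Lambda(\mathbf k-\mathbf p)^2+\Gamma(r+p^2)$. At wave vector $\mathbf k$ and frequency $\Omega$, the two diagrams in which $\psi$ exchanges $m$ sum to

$$\Sigma=\beta\int_p\frac{2\gamma D+2i\gamma\Omega+ig(r+k^2)}{(r+p^2)D}.$$

The first term joins the Hartree diagram in a mass shift and a uniform phase rotation. The other two change $\Gamma$ by $-K\beta^2L/(\Gamma+\Lambda)$. Therefore

$$\begin{gathered}\zeta\equiv\frac{d\ln\Gamma_{\rm R}}{dL}=-\frac{\big(w\sqrt{\hat y}+i\sqrt{fw'}\big)^2}{w(1+w)},\\ \frac{d\ln w}{dL}=\zeta-\frac f2+\hat y,\qquad \frac{d\ln f}{dL}=\epsilon-\frac{{\rm Re}(w\zeta)}{w'}-\frac f2.\end{gathered}\tag{S14}$$

For two real order-parameter components, $\hat y^*=\alpha/\nu=\epsilon/5$. At a fixed point with finite nonzero $w$, Eq. S14 requires $f^*=6\epsilon/5$ and $\zeta=2\epsilon/5$. It follows that

$$\big(w+i\sqrt{6w'}\big)^2=-2w(1+w).$$

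The imaginary part gives $w''=-w'\sqrt{6w'}/(1+3w')$. The real part then gives $27w'^3-9w'-4=0$, whose only positive root is $w'=0.7319$. This is the stable fixed point of (3). Equation S8 becomes

$$\rho=8\pi^2\sqrt{\frac{6}{25w'}}\;\epsilon\,Q\ell^d=45.2\,\epsilon\,Q\ell^d.\tag{S15}$$

## Coherence length and number of vortices

Choose $\ell$ so that $\rho=1$. At leading order in $\epsilon$, the renormalized field is Gaussian, so the linear growth analysis of (20) applies. Here its units are fixed universally by Eq. S15.

The spectrum obeys $\partial_\theta S=-2(k^2-\theta)S+4$. The solution that is in equilibrium at $\theta\to-\infty$ is

$$S(k,\theta)=4\int_0^\infty dv\,e^{-v^2+2(\theta-k^2)v}=2\sqrt\pi\,e^{(\theta-k^2)^2}\,{\rm erfc}(k^2-\theta).\tag{S16}$$

At the crossing,

$$\frac{\xi(0)^2}{\ell^2}=-\partial_{k^2}\ln S\big|_{k=\theta=0}=\frac{2}{\sqrt\pi}.$$

Hence $Q\xi(0)^d=4/(45.2\,\pi\epsilon)$, with relative corrections of order $\epsilon$. This is Eq. 7.

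For $\theta\gg1$, the spectrum is concentrated at $k^2\sim1/\theta$, where $S\simeq4\sqrt\pi\,e^{\theta^2-2\theta k^2}$. After smoothing at fixed $b$, the spectral average of $k_x^2$ is $(4\theta)^{-1}[1+O(1/\theta)]$. An isotropic, $U(1)$-invariant complex Gaussian field has $\langle k_x^2\rangle/2\pi$ zeros per unit area (21). Thus

$$n_{\rm v}\simeq\frac{1}{8\pi\theta\ell^2}.\tag{S17}$$

It remains to find how long the Gaussian stage lasts. A response line from $\theta_1$ to $\theta$, with $0<\theta_1<\theta$, amplifies the field by at most $e^{(\theta^2-\theta_1^2)/2}$. By induction, a term containing $j$ factors of the linear field grows at most as $e^{j\theta^2/2}$ times a power of $\theta$. Each additional loop therefore costs $\epsilon e^{\theta^2}$, up to powers of $\theta$.

These corrections vanish order by order as $\epsilon\to0$ for $\theta^2=x\ln(1/\epsilon)$ with fixed $0<x<1$. The linear stage ends at $x\to1$, when $\hat u|\psi|^2$ becomes comparable to $|r_{\rm R}|\ell^2$. Combining Eqs. S15 and S17 gives

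$$n_{\rm v}\simeq\frac{\sqrt{45.2}}{8\pi}\left[\frac{\epsilon}{x\ln(1/\epsilon)}\right]^{1/2}Q^{2/d},$$

which is Eq. 8 at the end of that stage.
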